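\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}

\title{Density of Binary Disc Packings:\\ Any Stoichiometry, on Intervals of Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mixtures of hard discs of radii $1$ and $r$.
For every $r$ in $[0.41,0.492]\cup[0.625,0.65]$ and every proportion of large discs, we determine the maximal density.
This extends a theorem of Fernique for $r=\sqrt2-1$, and the proof needs no computer.
Together with known results, it gives the maximal density for every stoichiometry and every $r\geq0.41$ outside $(0.5145,0.5666)$.
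In particular, the ratio $0.6457\ldots$ of a construction by Fejes T\'oth is the exact threshold beyond which two sizes of discs never pack better than one.
\end{abstract}

\section{Introduction}

Particles of two sizes which are pressed together in a plane may either mix or separate into two crystals.
At infinite pressure the outcome is decided by density, and some superlattices obtained in experiments \cite{PDKM15} do reproduce densest disc packings.
One would thus like to know the maximal density for each size ratio $r$ and each stoichiometry.
Likos and Henley \cite{LH93}, then Fayen {\em et al.} \cite{FJFS20}, drew such a phase diagram by comparing candidate structures.
This yields lower bounds only.

Few matching upper bounds are known.
Blind \cite{Bli69} proved that the hexagonal packing cannot be beaten for $r\geq0.743$, and Fernique \cite{Fer21} extended this by computer to four intervals of ratios.
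With a free stoichiometry, the maximal density is also known for the nine ratios which allow a triangulated packing \cite{Hep00,Hep03,Ken04,BF22}.
For one of them, $r=\sqrt2-1$, Fernique \cite{Fer20} found the maximal density for every stoichiometry, again by computer.

In this article, we let both the ratio and the stoichiometry vary.
Section~\ref{sec:results} states the result, Theorem~\ref{th:main}, which contains the density theorem of \cite{Fer20}.
It also settles the conjecture of \cite[Conj.~1]{Fer23} on the ratios around $0.637$, and those of \cite{Fer21} on a neighborhood of $\sqrt2-1$ and on the ``mysterious island'' $[0.4532,0.4917]$.
As far as we know, no non-triangulated packing had been proven to maximize the density before.

The lower bound, in Section~\ref{sec:lower}, comes from known packings \cite{FT64,LH93,Fer21}.
The upper bound is proven in Section~\ref{sec:upper}.
As in \cite{Hep03,Ken04,BF22}, we compare each triangle of a triangulation with the triangle of mutually tangent discs, and we make each disc pay for the misfit of its angles.
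As in \cite{Fer20}, stoichiometry is handled by one constant for each size.
We also borrow from Fejes T\'oth and Blind the use of power cells, truncated by concentric discs.
The new ingredient is Lemma~\ref{lem:gain}, which bounds a triangle by three explicit concave functions, one for each edge.
It is sharp for triangles with one stretched edge, and it replaces the computer search by a short list of numerical inequalities (Appendix~\ref{sec:details}).

We do not obtain the whole phase diagram.
The ratios below $0.41$ and those in $(0.5145,0.5666)$, where other phases compete, are not covered, and we do not describe the set of all densest packings.
Our threshold $0.6457\ldots$ is specific to two sizes: three sizes beat the hexagonal packing up to the ratio $0.6585$ \cite{CP19}, and the triangulated version of this question has been solved by Zhang \cite{Zha26}.

\section{Statement of the results}
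\label{sec:results}

We consider packings by {\em large} discs ($L$) of radius $1$ and {\em small} discs ($S$) of radius $r<1$.
The {\em density} is the upper limit of the covered fraction of $[-k,k]^2$ as $k\to\infty$.
In an {\em $x$-packing}, the proportion of large discs among those centered in $[-k,k]^2$ tends to $x$.
Let $\delta(r,x)$ be the supremum of the densities of $x$-packings.

A triangle of centers, or an edge, is {\em tight} if its discs are mutually tangent.
Put
$$
R=1+r,\quad s=R^2,\quad \alpha=2\arcsin\tfrac1R,\quad \varphi=2\arcsin\tfrac rR,\quad \beta=\tfrac{\pi-\varphi}{2}.
$$
The tight triangle $LLS$ has angle $\alpha$ at $S$ and area $\Delta_2=\sqrt{s-1}$.
The tight triangle $LSS$ has angles $\varphi,\beta,\beta$ and area $\Delta_1=r\sqrt{1+2r}$.
As in \cite{BF22}, $r_4=\sqrt2-1$ and $r_1=0.63755\ldots$ are the ratios for which $4\alpha=2\pi$ and $3\alpha+2\beta=2\pi$, respectively.
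Define
$$
Q=\begin{cases}
4\sin\alpha & \text{if } r\leq r_4,\\
3\Delta_2+\frac s2\sin(2\pi-3\alpha)=16(s-1)^{3/2}/s^2 & \text{if } r_4\leq r\leq r_1,\\
\Delta_1+2\Delta_2+\frac s2\sin(2\pi-2\alpha-2\beta) & \text{if } r\geq r_1,
\end{cases}
$$
and $\eta=\max\big(0,\,2\sqrt3(1+r^2)-Q\big)$.

\begin{theorem}
\label{th:main}
For $r\in[0.41,0.492]\cup[0.625,0.65]$ and $0\leq x\leq1$,
$$
\delta(r,x)=\frac{\pi\,\big(x+(1-x)r^2\big)}{2\sqrt3\,\big(x+(1-x)r^2\big)-\eta\,\min(x,1-x)}.
$$
\end{theorem}

For $r=r_4$ one has $Q=4$, and this is the formula of \cite{Fer20}.
On our two intervals, $\eta>0$ exactly on $[0.41,z_1)\cup(z_2,z_3)$, where $z_1=0.4378\ldots$, $z_2=0.6274\ldots$ and $z_3=0.6457\ldots$ (Appendix~\ref{sec:details}).
The theorem thus goes through three boundaries of the phase diagram.

It is proven by computer in \cite[Cor.~2]{Fer21} that no packing has density larger than $\pi/\sqrt{12}$ when $r$ belongs to $[0.4445,0.4532]\cup[0.4917,0.5145]\cup[0.5666,0.6270]\cup[0.6468,1)$.
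We use this only in the following consequence.

\begin{corollary}
Let $r\in[0.41,0.5145]\cup[0.5666,1)$.
If $r<z_1$ or $z_2<r<z_3$, then $\delta(r,x)$ is given by Theorem~\ref{th:main}.
Otherwise $\delta(r,x)=\pi/\sqrt{12}$ for every $x$.
In particular, $z_3$ is the supremum of the ratios which allow a binary packing denser than the hexagonal one.
\end{corollary}

\section{Lower bound}
\label{sec:lower}

We first recall a periodic packing with one disc of each size per area $Q$.

For $r\leq r_4$, center large discs on the lattice of rhombi with side $2$ and angle $\pi-\alpha$.
In each rhombus, put a small disc tangent to the discs of an acute vertex and of its two neighbors.
Its center is at distance $4/R-R\geq R$ from the fourth vertex.

For $r\geq r_4$, put $\alpha''=\min(2\pi-3\alpha,2\beta)$ and $\alpha'=2\pi-2\alpha-\alpha''\geq\alpha$.
Surround a small disc by four tangent large discs, with central angles $\alpha,\alpha',\alpha,\alpha''$.
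Their centers form a trapezoid of area $Q$.
Reflect it in the side seen under $\alpha''$.
Since $\alpha''\leq2\beta$, the two small discs do not overlap.
We get a centrally symmetric convex hexagon, with sides at least $2$ and no acute angle, which contains its two small discs.
Tiling the plane by translates of this hexagon yields the packing.

If $\eta>0$, we combine this packing with the hexagonal packing of the discs in excess.
If $\eta=0$, we combine the two hexagonal packings.
For this, cut the plane into vertical strips of widths $\sqrt{|n|}$, $n\in\mathbb Z$, and split each strip in a fixed proportion into two substrips.
Fill each substrip with one of the two packings and discard the discs which cross a boundary.
The loss in $[-k,k]^2$ is $o(k^2)$.
For a suitable proportion we get an $x$-packing, whose area per disc is the denominator in Theorem~\ref{th:main}.

\begin{remark}
The formula fails for $r=0.4$.
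Tile the plane by regular hexagons of side $\sqrt3r+\sqrt{1+2r}$, with large discs on the vertices and seven small discs inside, as in \cite{LH93}.
This takes area $10.753\ldots$ for two large and seven small discs, whereas the formula would require $10.769\ldots$
\end{remark}

\section{Upper bound}
\label{sec:upper}

\subsection{Strategy}

Let $(a,b)$ be either $(2\sqrt3-\eta,\,2\sqrt3r^2)$ or $(2\sqrt3,\,2\sqrt3r^2-\eta)$.
In both cases $a+b\leq Q$.
The upper bound follows from the next proposition, applied with the first pair if $x\leq\frac12$ and with the second one otherwise.

\begin{proposition}
\label{prop:linear}
If a packing has $\#_L$ large and $\#_S$ small discs centered in $[-k,k]^2$, then $a\#_L+b\#_S\leq4k^2+O(k)$.
\end{proposition}

We may assume that no small disc can be added.
Give the centers the weights $w_L=a/\pi$ and $w_S=b/\pi$, and write
$$
\omega=w_L-w_S=(1+2\gamma)(1-r^2).
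$$
One has $0.04\leq\gamma\leq0.063$ (Appendix~\ref{sec:details}).
The {\em power} of a point $M$ with respect to a center $A$ is $|MA|^2-w_A$.
Each center lies inside its power cell, and the cells have bounded diameter.
We use the dual triangulation \cite{Aur87}, with non-triangular faces cut arbitrarily.

For a triangle $T$, let $O$ be the point which has the same power $p(T)$ with respect to the three vertices.
Let $e=AB$ be an edge of length $\ell$.
The projection of $O$ on $e$ is at distance $d_A=(\ell^2+w_A-w_B)/(2\ell)>0$ from $A$.
Its power $p_e=d_A^2-w_A=d_B^2-w_B$ is an increasing function of $\ell$.
Let $h_e$ be the distance from $O$ to the line $AB$, counted positively on the side of $T$.
For the two triangles along $e$, the sum $h_e+h'_e$ is the length of the dual edge, so it is non-negative.

The {\em excess} of a triangle with angles $\theta_A$ is
$$
E(T)=\mathrm{area}(T)-\tfrac12\sum_{A\in T}w_A\theta_A.
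$$
The excesses of the triangles in $[-k,k]^2$ add up to $4k^2-a\#_L-b\#_S+O(k)$.
Tight triangles may have a negative excess.
We show that stretched edges yield gains, and then that each small disc can collect enough gains to compensate for its triangles.
All transfers are bounded and local, so they only cause a boundary term $O(k)$.

\subsection{The gain of an edge}

Put $p_0=2r^2-w_S$ and $P_A=\sqrt{p_0+w_A}$, that is, $P_S^2=2r^2$ and $P_L^2=2r^2+\omega$.
Since $4r^2+\omega\leq s$ and $P_L^2\leq2$, any two centers satisfy $P_A^2+P_B^2\leq|AB|^2$.
Call an edge {\em long} if $p_e\geq p_0$.
Tight edges are not long.

\begin{lemma}
\label{lem:short}
In a triangle of non-overlapping discs, $h_e\geq0$ if $e$ is not long.
\end{lemma}

\begin{proof}
Let $M$ be the projection of $O$ on $e=AB$, and let $C$ be the third vertex.
If $h_e<0$, the power of $M$ with respect to $C$ is less than $p_e<p_0$.
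Hence $|MA|<P_A$, $|MB|<P_B$ and $|MC|<P_C$.
The angles $AMC$ and $BMC$ are then both obtuse, which is impossible.
\end{proof}

Let $T^*$ be the tight triangle with the same radii as $T$.
For an edge $e$ of $T$, let $T_e$ be obtained from $T^*$ by giving $e$ its length in $T$, the two other edges remaining tight.
The vertex opposite $e$ is the {\em apex}.
The {\em opening} $t$ of $e$ is the increase of the apex angle from $T^*$ to $T_e$, with $t=\infty$ if $T_e$ does not exist.

Assume that $T$ has a small vertex, and let $t$ grow from $0$.
While no edge is long, Lemma~\ref{lem:short} shows that the angle at the apex $C$ is the sum of $\arccos\big(d_C/\sqrt{p(T_e)+w_C}\big)$ over the two tight edges.
Hence $p(T_e)$ increases.
Since $p_e\leq p(T_e)$, it reaches $p_0$ at the latest when $e$ becomes long.
This happens at the opening $\bar t$ given below, where $\psi_{AB}=\arccos(d_A/P_A)$ for a tight edge $AB$; the appendix shows that $\bar t>0$.

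The {\em gain} of $e$ in $T$ is $G(t)=E(T_e)-E(T^*)$ for $t\leq\bar t$, and $G(t)=G(\bar t)$ for $t\geq\bar t$.
Up to a constant, $E$ is the area plus $\omega/2$ times the angles at the small vertices.
This gives five functions:
$$
\begin{array}{c|c|c|l|l}
i&\text{edge}&\text{apex}&G_i'(t)\text{ for }t<\bar t_i&\bar t_i\\ \hline
1&SS&S&2r^2\cos(\frac\pi3+t)&\frac\pi6\\
2&LS&S&rR\cos(\beta+t)+\frac\omega4\big(1-\frac{s-4r^2}{\ell^2}\big)&\psi_{SL}+\frac\pi4-\beta\\
3&LL&S&\frac s2\cos(\alpha+t)+\frac\omega2&2\psi_{SL}-\alpha\\
4&SS&L&\frac s2\cos(\varphi+t)-\frac\omega2&2\psi_{LS}-\varphi\\
5&LS&L&R\cos(\frac{\pi-\alpha}2+t)-\frac\omega4\big(1+\frac{4-s}{\ell^2}\big)&\psi_{LS}+\psi_{LL}-\frac{\pi-\alpha}2
\end{array}
$$
Since $d(\ell^2)/dt=4\,\mathrm{area}(T_e)$, we get $G_i''=-f_i\cdot\mathrm{area}(T_e)$, where
$$
f_1=f_3=f_4=1,\qquad f_2=1-\omega(s-4r^2)/\ell^4,\qquad f_5=1-\omega(4-s)/\ell^4.
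$$
All these factors lie in $(0,1]$.

\begin{lemma}
\label{lem:gain}
The gains are non-decreasing and concave.
By transfers across edges which do not increase the total, $E$ can be replaced by a function $\widetilde E$ such that $\widetilde E(T)\geq0$ if $T$ has no small vertex, and otherwise
$$
\widetilde E(T)\geq E(T^*)+\text{the sum of the gains of the three edges of }T.
$$
\end{lemma}

\begin{proof}
For an edge $e$ and a real $\xi$, put
$$
\chi_e(h,\xi)=\tfrac12\sum_{A\in e}\Big(d_Ah-(\xi+w_A)\arctan\frac h{d_A}\Big).
$$
Cutting $T$ into six signed right triangles around $O$ yields $E(T)=\frac\pi2\xi+\sum_e\chi_e(h_e,\xi)$.
The function $\chi_e$ is odd in $h$, and its derivative has the sign of $h^2+p_e-\xi$.
Its minimum over $h\geq0$, denoted by $-\Lambda_e(\xi)$, is thus reached at $y_e(\xi)=\sqrt{\max(0,\xi-p_e)}$.
Differentiating at this minimum gives $\partial\Lambda_e/\partial\ell=-y_e(\xi)$.
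Put
$$
B_T(\xi)=\tfrac\pi2\xi-\sum_e\Lambda_e(\xi).
$$
If all the $h_e$ are non-negative, then $E(T)=\max_\xi B_T(\xi)$, reached at $\xi=p(T)$.
In particular, up to the opening $\bar t$, the derivative of $E(T_e)$ with respect to $\ell$ is $y_e(p(T_e))\geq0$.
With $G_i''<0$, this proves the first claim.

Define $\widetilde E(T)=E(T)-\sum_{e\text{ long}}\chi_e(h_e,p_0)$.
For a long edge, $\chi_e(\cdot,p_0)$ is odd and increasing, and $h_e+h_e'\geq0$.
The total thus does not increase.
By Lemma~\ref{lem:short}, $\widetilde E(T)\geq B_T(p_0)$, and $\widetilde E(T)\geq B_T(\xi)$ for every $\xi$ if $T$ has no long edge.

Assume that $T$ has a small vertex.
Let $\widehat T_e$ be $T_e$ with its opening reduced to $\bar t$ if it is larger.
Let $\xi$ be the largest of the three values $p(\widehat T_e)$, reached for $e_0$.
If $T$ has a long edge then $\xi=p_0$, so $\widetilde E(T)\geq B_T(\xi)$ in any case.
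Start from $\widehat T_{e_0}$, for which $B(\xi)$ is $E(T^*)$ plus the gain of $e_0$.
Stretch each other edge $e$ to its length in $\widehat T_e$.
Then $B(\xi)$ grows at the rate $y_e(\xi)\geq y_e(p(T_e))$, hence at least by the gain of $e$.
Stretching the edges further does not decrease $B(\xi)$.

Assume last that $T$ has three large vertices.
With no long edge, $\widetilde E(T)\geq B_T(p(T^*))\geq E(T^*)=\sqrt3-a/2\geq0$.
With a long edge, and $\psi=\psi_{LL}\in[0.45,\frac\pi4]$,
$$
\widetilde E(T)\geq B_T(p_0)\geq\big(\tfrac\pi2-2\psi\big)\sec^2\psi+2\tan\psi-\tfrac a2.
$$
This increases with $\psi$ and is already positive for $\psi=0.45$.
\end{proof}

\subsection{Sharing the gains}

Fix a small disc $u$.
In the triangles around $u$, the edges through $u$ are its {\em spokes} and the opposite edges are its {\em rims}.
The sizes of its neighbors form a cyclic {\em word} over $\{L,S\}$.
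Two consecutive letters $LL$, $LS$ or $SS$ correspond to a tight angle $\theta^*=\alpha$, $\beta$ or $\pi/3$.
The {\em misfit} $X$ of a word is the sum of these angles minus $2\pi$.
The {\em need} of $u$ is
$$
n=-\sum_{T\ni u}\frac{E(T^*)}{\text{number of small vertices of }T}.
$$
By Lemma~\ref{lem:gain}, it suffices to share the gains so that each small disc gets its need.

A spoke has two {\em halves}, one in each adjacent triangle, and each half has its own apex and gain.
The {\em loss} $\kappa$ of a half $e$ is the decrease of the angle at $u$ from $T^*$ to $T_e$ (infinite if $T_e$ does not exist).
The loss of a spoke is the sum of those of its halves.

\begin{lemma}
\label{lem:angles}
For any two other discs $A$ and $B$, the angle $\theta$ at $u$ in the triangle $uAB$ satisfies
$\theta^*-\kappa_{uA}-\kappa_{uB}\leq\theta\leq\theta^*+t_{AB}$.
\end{lemma}

\begin{proof}
Put $y=|uA|$ and $z=|uB|$, and assume that the losses or the opening are finite.
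The form $y^2+z^2-2yz\cos(\theta^*+t_{AB})$ is convex and equals $|AB|^2$ for the tight values of $y$ and $z$.
Its partial derivatives are positive there, because $T_{AB}$ has acute angles at $A$ and $B$.
It is thus at least $|AB|^2$ for the actual values, whence the upper bound.

For the lower bound we may assume that $AB$ is tight.
Then $\partial\theta/\partial y=-\cot\theta_A/y$, and $\theta_A$ increases with $z$.
Stretching $uA$ thus decreases $\theta$ the most when $uB$ is tight.
\end{proof}

Hence the openings of the rims add up to at least $-X$, and the losses of the spokes add up to at least $X$.
The latter still holds if we {\em delete} some neighbors and compute the misfit and the losses in the shorter word.

If the apex is at distance $\ell_0$ from $u$ and $\ell_1$ from the other end of the spoke, then $d\kappa/dt=(\ell^2+\ell_1^2-\ell_0^2)/(2\ell^2)$.
For a given spoke, write $\tau$ for its opening with a small apex and $t$ for its opening with a large apex.
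For a spoke to a small disc, the loss of a half is $\tau/2$ or $t/2$.
For a spoke to a large disc, it is at most $(1-2r^2/s)\tau$ with a small apex, and it lies in $[t/2,2t/s]$ with a large one.

A large apex never gives a larger loss than a small one.
Indeed $d\kappa/d\ell=\cot\theta_A/\ell$, where $A$ is the other end of the spoke, and the half-angle formula shows that adding $1-r$ to both $\ell_0$ and $\ell_1$ increases $\theta_A$.

Last, $dt/d\tau$ is the height of the small apex divided by that of the large one.
For a spoke to a small disc, this ratio decreases from $c=\sqrt3r/\sqrt{1+2r}$ and is at least $2r\sin(\frac\pi3-\frac\tau2)/\sqrt{1+2r}$.
For a spoke to a large disc, it is at least $2r\sin(\beta-\kappa)/R$.
This yields, respectively,
\begin{equation}
\label{eq:ratio}
c\tau\Big(1-\frac{\tau}{4\sqrt3}-\frac{\tau^2}{24}\Big)\leq t\leq c\tau
\qquad\text{and}\qquad
t\geq\frac\tau2\ \text{ if }\tau\leq0.15.
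\end{equation}

\paragraph{The rule.}
A small disc with $X<0<n$ {\em takes} the amount $n\min(1,t/|X|)$ from the gain of each of its rims, where $t$ is the opening of the rim.
What remains of the gain of an edge in a triangle is {\em paid} to the small ends of this edge, in equal parts.

A disc with $X<0$ thus gets its need, and we must check that it never takes more than the gain.
By concavity, this holds for the rims of type $i$ if $n\leq G_i(|X|)$.
If $X>0$ and each spoke pays at least $\min(\rho\kappa,N)$, then the disc gets at least $\min(\rho X,N)$.

The tight triangle $SSS$ has a non-negative excess, so words without $L$ need nothing.
Table~\ref{tab} gives upper bounds $n_2$ and $n_1$ on $-E(T^*)$ for the triangles $LLS$ and $LSS$, with $n_2/2\leq n_1\leq n_2$.
The word $L^q$ needs at most $qn_2$.
Any other word with $q$ letters $L$, forming $l$ runs, needs at most
$$
(q-l)n_2+ln_1\leq N_q:=(q-1)n_2+n_1.
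$$
The two words which occur in the packings of Section~\ref{sec:lower} require the exact value:
\begin{equation}
\label{eq:exact}
n(L^4)=a+b-4\Delta_2-\tfrac\omega2X,\qquad n(L^4S)=a+b-3\Delta_2-\Delta_1-\tfrac\omega2X.
\end{equation}
Compare with the definition of $Q\geq a+b$.
Provided that $|X|$ does not exceed the relevant $\bar t_i$, we get $n\leq G_3(|X|)$ for $L^4$ if $r_4\leq r\leq r_1$ and for $L^4S$ if $r\geq r_1$, and $n\leq G_4(X)$ for $L^4S$ if $r_4\leq r\leq r_1$.

\subsection{The interval $[0.625,0.65]$}

We use the last column of Table~\ref{tab}, where $N_4=0.0218$.
The word $L^4S$ has $|X|\leq0.047$.
The other words with at most five letters have $X<0$, except $L^5$.
The longer words have $X>0$, except $S^6$.

A disc with word $L^4S$ has a unique small neighbor, its {\em partner}.
If the partner also has word $L^4S$, they form a {\em dimer}.
Otherwise the disc takes nothing, and its need is added to that of its partner.
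A word thus bears at most $N_4$ more for each {\em isolated} $S$, that is, each $S$ between two $L$'s.

\paragraph{Dimers.}
If $r\geq r_1$, then $n\leq G_3(|X|)\leq0.685|X|$, so the $LL$ rims can afford the rule.
Each other rim joins the partner to a large disc and has a large apex on its other side.
We let the disc draw on both sides, which the partner does not use.
This is enough since $G_2(\tau)+G_5(\tau/2)\geq0.8\tau$ for $\tau\leq0.047$.

If $r<r_1$, then $n\leq G_4(X)\leq0.611X$, and no apex takes anything from the spokes.
The spoke to the partner pays $G_4(\kappa)$.
A half of another spoke, with loss $\kappa\leq0.047$, pays at least $G_2(\kappa/0.705)$ or $G_5(\kappa/0.76)$, hence at least $0.64\kappa$.
All of them thus pay at least $n\min(1,\kappa/X)$, as required.

\paragraph{Other discs with $X<0$.}
The word $LLSLS$ needs at most $0.0582$ and has $|X|\geq0.2532$.
The word $LLLSS$ needs at most $0.016$ and has $|X|\geq0.232$.
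The other words have $|X|\geq0.51$ and need at most $0.0524$, or $0.0306$ if they contain $SS$.
So the amount taken is at most $\min(0.07t,0.0306)$ on an $SS$ rim and $\min(0.23t,0.0582)$ on another rim.
This never exceeds the gain.

\paragraph{Other discs with $X>0$.}
Call a spoke {\em rich} if $\tau\geq\pi/6$ for a spoke to a small disc, or $\tau\geq0.4$ for a spoke to a large disc.
Subtract the above amounts from $G_1$ and $G_2$, and use \eqref{eq:ratio} for $G_4$ and $G_5$.
By concavity it suffices to evaluate at the breakpoints, and we find the following.
Each half of a spoke which is not rich pays at least $0.14\kappa$.
Each half of a rich spoke pays at least $0.051$, or $0.037$ if it lies in a triangle $SSS$.

Charge the added need of an isolated $S$ to its two triangles.
A triangle then contributes at most $0.0131$ to the need, and at most $\nu\theta^*$ with $\nu=0.01124$.

Assume that no spoke is rich, so that the disc gets $0.14X$.
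If $X\geq0.55$, this exceeds $\nu(2\pi+X)\geq n$.
Otherwise the word is $L^5$, or it has six letters and at most two $L$'s.
Then $n\leq0.031$ and $X\geq0.227$, which suffices.

Assume that some spoke is rich.
By Lemma~\ref{lem:angles}, the triangles without a rich spoke contribute at most $\nu(2\pi+\sum\kappa)$, where the sum is over the other spokes.
These pay for $\nu\sum\kappa$.
Each rich spoke pays for its own two triangles and for $2\pi\nu<0.0707$.
Indeed, if two, one or none of its triangles are $SSS$, it pays $0.074$, $0.088$ or $0.102$, and they contribute at most $0$, $0.0022$ or $0.0262$.
This proves Proposition~\ref{prop:linear} on this interval.

\subsection{The interval $[0.41,0.492]$}

Apart from $L^4$, the words with $X<0$ are those with at most four letters, and $S^5$, $LS^4$, $LSLSS$ and $LLSSS$.
Apart from $S^6$, the other words have $X>0$.
A disc with word $LLSSS$ is said to be {\em critical}: near $r=z_1$, it takes almost the whole gain of its $SS$ rims.

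Put $N'=n_2+2n_1$, $\sigma=0.84$ and $t_0=0.134$.
The loss of a half of a spoke to a large disc is at most $\sigma\tau$, whatever its apex.
Table~\ref{tab} gives rates $\rho_0,\rho_3,\rho',g$ which satisfy
\begin{gather*}
\rho_3X(LLLSS)\geq N_3,\quad \rho'X(LLSLS)\geq N',\quad \rho_0X(L^4S)\geq N_4,\quad \rho_0X(L^5)\geq5n_2,\\
\rho_0\big(X(LS^5)-2t_0\big)\geq n_1,\quad 2N_2\leq\rho_0\leq\min(\rho_3,\rho'),\quad g\geq\sigma\max(2\rho_0,\rho',2\rho_3-\rho_0).
\end{gather*}
The next lemma is proven in Appendix~\ref{sec:details}.

\begin{lemma}
\label{lem:pay}
The rule never takes more than a gain. Moreover:
\begin{enumerate}
\item For a spoke to a large disc, a half with a large apex pays at least $\min(g\tau,N_3)$.
A half with a small apex pays at least $\min(\sigma\rho_0\tau,N_2)$, and at least $\min(\sigma\rho'\tau,N'/2)$ if this apex is not critical.
\item For a spoke to a small disc, a half with a large apex pays at least $\frac12\min(\rho't,N_4)$.
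A half with a small apex pays at least $\frac12N_2$ if $\tau\geq\frac\pi6$.
If $\tau<\frac\pi6$, it pays at least $\frac12\rho_0\tau$, or $\frac12\rho_0(\tau-t_0)$ if the apex is critical.
\item A spoke to a small disc with one apex of each size pays at least $\min(\rho_3\kappa,N_3)$.
\end{enumerate}
\end{lemma}

It remains to treat the discs with $X>0$.
Call a spoke to a large disc {\em rich} if $\sigma\rho_0\tau>N_2$, and {\em poor} otherwise.
A poor spoke pays at least $2\sigma\rho_0\tau$, hence at least $\rho_0\kappa$ even after deletions.
A rich spoke with zero, one or two large apexes pays at least $2N_2$, $N_2+N_3\geq N_4$ or $2N_3\geq5n_2$, respectively.
Call a spoke {\em inner} if both its triangles are $SSS$.
Every other spoke pays at least $\min(\rho_0\kappa,N_3)$.
Let $q$ be the number of $L$'s in the word.

\paragraph{The word $L^4$, for $r<r_4$.}
Here $X=4\varepsilon$ with $\varepsilon=\alpha-\frac\pi2\leq0.006$.
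If a half has loss $\kappa=\varepsilon-v\leq2\varepsilon$, its opening is below $\bar t_5$ and its triangle $T_e$ has area
$$
F(v)=\sin2B(v)-\tfrac s4\sin2v,\qquad\text{where }\sin B(v)=\tfrac R2\cos v.
$$
Its gain is $F(v)-F(\varepsilon)-\omega\kappa/2$.
Since $Q=2F(\varepsilon)+2F(-\varepsilon)$, this is at least $n/2$ for $\kappa=2\varepsilon$, by \eqref{eq:exact}.
Each spoke thus pays at least $n\min(1,\kappa/X)$ if $F$ lies above its chord on $[-\varepsilon,\varepsilon]$, that is, if
$$
\sin2B(v)-\sin2B(\varepsilon)\geq\tfrac s4\big(\sin2v-\tfrac v\varepsilon\sin2\varepsilon\big).
$$
The right side is at most $\frac s3\varepsilon(\varepsilon^2-v^2)$.
The derivative of $\sin2B$ with respect to $\sin^2B$ is $2\cot2B\geq2-s=s\sin\varepsilon$.
The left side is thus at least $\frac{s^2}4\sin\varepsilon\,(\sin^2\varepsilon-\sin^2v)$, which is larger.

\paragraph{The other words with $q\geq4$.}
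Let $j$ be the number of rich spokes. Each of them pays at least $n_2$.

If $q-j\geq5$, keep only the poor spokes.
They pay at least $\rho_0X(L^{q-j})\geq(q-j)n_2$, and the disc gets $qn_2$.

If $q-j=4$ and the word contains an $S$, choose a run of $S$'s and keep only the shorter of its end spokes, together with the four poor spokes.
The word becomes $L^4S$.
The kept spoke now has loss $t$, and the two outer halves of the run pay at least $\min(\rho't,N_4)$.
The disc thus gets $N_4+jn_2=N_q$.

In the remaining cases $j\geq1$. Fix a rich spoke.
If the word has no $S$, then $q\leq4+j$ and the disc gets $5n_2+(j-1)n_2$.
Otherwise $q\leq3+j$.
If the fixed spoke has a large apex, the disc gets $N_4+(j-1)n_2\geq N_q$.
If not, the $L$'s form at least two runs, so $n\leq(q-2)n_2+2n_1\leq2N_2+(j-1)n_2$, which the disc gets.

\paragraph{The words with $q=3$.}
Delete the inner spokes.
The other spokes keep their losses, and we obtain $LLLSS$, $LLSLS$, or a word with $X\geq1.1$.
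In the last case the disc gets $N_3$, because $1.1\rho_0\geq N_3$.
For $LLLSS$, each spoke to a large disc has a large apex and $g+\sigma\rho_0\geq2\sigma\rho_3$.
Every spoke thus pays at least $\min(\rho_3\kappa,N_3)$, and the disc gets $N_3$.
For $LLSLS$, nothing has been deleted, and both small neighbors have an isolated $S$ in their word, so they are not critical.
Every spoke pays at least $\min(\rho'\kappa,N')$, and the disc gets $N'\geq n$.

\paragraph{The words with $q=1$ or $2$.}
Here $n\leq N_2$, so we may assume that each spoke pays less than $N_2$.
The disc then gets at least $\rho_0(X-Ct_0/2)$, where $C$ counts the halves of inner spokes which have a critical apex.
Except for $LS^5$, the trivial bound on $C$ gives $X-Ct_0/2\geq0.52$, and $0.52\rho_0\geq N_2$.

For $LS^5$, the need is at most $n_1$, so it suffices to show that $C\leq4$.
Let $S_1,\ldots,S_5$ be the small neighbors of $u$, in order.
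The six halves of the inner spokes have apexes $S_1,S_2,S_3,S_3,S_4,S_5$.
Assume that $S_1$ is critical.
Its consecutive neighbors $L,u,S_2$ must be followed by a small disc $S'$.
Then $S',S_1,u,S_3$ are consecutive small neighbors of $S_2$, so $S_2$ is not critical.
Likewise, $S_4$ and $S_5$ are not both critical.
This proves Proposition~\ref{prop:linear}, hence Theorem~\ref{th:main}.

\appendix
\section{Numerical estimates}
\label{sec:details}

\begin{table}[hbt]
\centering\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|cccc|c}
$r$&[0.41, 0.43]&[0.43, 0.45]&[0.45, 0.47]&[0.47, 0.492]&[0.625, 0.65]\\ \hline
$\alpha$&[1.5488, 1.5768]&[1.5220, 1.5489]&[1.4962, 1.5221]&[1.4690, 1.4963]&[1.3021, 1.3258]\\
$\varphi$&[0.5900, 0.6109]&[0.6108, 0.6312]&[0.6311, 0.6509]&[0.6508, 0.6721]&[0.7895, 0.8099]\\
$\gamma$&[0.04, 0.063]&[0.0478, 0.0549]&$\gamma_0$&$\gamma_0$&[0.045, 0.057]\\
$n_2,\ n_1$&0.01, 0.007&0.01344, 0.0082&0.01284, 0.00795&0.0119, 0.00756&0.0058, 0.0044\\ \hline
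$\psi_{LS},\ \psi_{LL}\geq$&0.3996, 0.451&0.4174, 0.4737&0.434, 0.4899&0.4496, 0.5017&0.5627, 0.5885\\
$K_2,C_2,T_2$&0.244, 0.308, 0.3&0.2656, 0.288, 0.35&0.287, 0.346, 0.35&0.308, 0.368, 0.35&0.488, 0.537, 0.4\\
$K_3,C_3,T_3$&0.443, 0.557, 0.097&0.468, 0.557, 0.125&0.49, 0.557, 0.125&0.5, 0.557, 0.125&0.652, 0.681, 0.125\\
$K_4,C_4,T_4$&0.357, 0.364, 0.18&0.385, 0.382, 0.18&0.409, 0.4, 0.18&0.43, 0.42, 0.18&0.59, 0.681, 0.3\\
$K_5,C_5,T_5$&0.528, 0.715, 0.06&0.557, 0.725, 0.075&0.581, 0.735, 0.075&0.602, 0.746, 0.075&0.7429, 0.825, 0.075\\ \hline
$\rho_0,\ g$&0.042, 0.24&0.0615, 0.25&0.067, 0.25&0.073, 0.25&\\
$\rho_3,\ \rho'$&0.069, 0.074&0.111, 0.115&0.137, 0.148&0.183, 0.217&\\
$m,\ m'$&0.176, 0.106&0.176, 0.0941&0.134, 0.074&0.097, 0.06&\\
$c^-,\ c^+$&0.5, 0.547&0.518, 0.566&0.537, 0.585&0.555, 0.605&
\end{tabular}
\caption{Constants. In each column, $G_i(t)\geq K_it-C_it^2$ for $0\leq t\leq T_i$.}
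\label{tab}
\end{table}

The angle $\alpha$ decreases with $r$ and $\varphi$ increases, so every misfit is bounded from the first two rows of Table~\ref{tab}.

\paragraph{The function $\eta$.}
Put $\eta_0=2\sqrt3(1+r^2)-Q$.
On $[0.41,r_4]$ it increases, with values in $[0.0464,0.0586]$.
On $[r_4,r_1]$, its derivative $4\sqrt3r-16\sqrt{s-1}\,(4-s)/R^5$ increases.
This derivative is less than $-2.16$ up to $0.4378$, negative up to $0.492$, and positive from $0.625$ on.
On $[r_1,0.65]$ one has $Q'>6$, so $\eta_0$ decreases.
The values
$$
\eta_0(0.43)<0.0178,\qquad \eta_0(0.4378)>0>\eta_0(0.4379),\qquad 0<\eta_0(r_1)<0.0203,
$$
with $\eta_0(0.625)<0$ and $\eta_0(0.65)<0$, give the sign pattern announced in Section~\ref{sec:results}.
They also give the row $\gamma$, since
$$
\gamma=\gamma_0\pm\frac{\eta}{2\pi(1-r^2)},\qquad\gamma_0=\frac{\sqrt3}\pi-\frac12=0.051328\ldots,
$$
and $\eta/(1-r^2)$ is maximal at $r_4$.
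Moreover, $\eta\geq2.16\,(0.4378-r)$ on $[r_4,0.4378]$.

\paragraph{Tight triangles.}
With $\eta$ replaced by $0$, and $\lambda=2\sqrt3/\pi$, the tight triangles $LLS$ and $LSS$ have excesses
$$
e_2=\Delta_2-\sqrt3+\tfrac\lambda2(1-r^2)\alpha,\qquad e_1=\Delta_1-\sqrt3r^2-\tfrac\lambda2(1-r^2)\varphi.
$$
The true excesses are at least these.
For $r\leq0.4378$ they are at least $e_2+0.244\eta$ and $e_1+0.093\eta$.
With $d=r-\gamma_0(1-r)$, the derivatives in $r$ are
$$
e_2'=2d\tan\tfrac\alpha2-\lambda r\alpha,\qquad e_1'=2(d+r)\tan\tfrac\beta2-2\lambda r\beta.
$$
Both are positive.
Indeed, $d/r$, $\tan(\frac\alpha2)/\alpha$ and $\tan(\frac\beta2)/\beta$ are at least $0.926$, $0.614$, $0.574$ on $[0.41,0.492]$, and at least $0.969$, $0.585$, $0.565$ on $[0.625,0.65]$.
Evaluating at the left ends gives $n_2,n_1$ in the last three columns.
On $[r_4,0.4378]$, the same formulas give $e_2'\leq0.076$ and $e_1'\leq0.035$.
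Moreover
$$
(-e_2,-e_1)\leq(0.01483,\,0.00869)\text{ at }0.41,\qquad(-e_2,-e_1)\leq(0.013433,\,0.00818)\text{ at }0.4378.
$$
With the lower bounds on $\eta$, this gives the first two columns.

\paragraph{Gains.}
One has $G_1(t)=r^2\big(2\sin(\frac\pi3+t)-\sqrt3\big)$ for $t\leq\frac\pi6$, which we bound by taking the least $r$ in the column.
The slopes of $G_2,\ldots,G_5$ at $0$ are
$$
r^2(1+\omega/s),\qquad r+\gamma(1-r^2),\qquad r-\gamma(1-r^2),\qquad 1-\omega/s.
$$
They increase with $r$ and are monotone in $\gamma$, whence the $K_i$.
For the $C_i$, the area of $T_e$ is at most $rR$, $s/2$, $\frac s2\sin(\varphi+T_4)$ and $R$, respectively.
We use $f_i\leq1$, except for $C_2$ in the second column, where $\ell^2\leq3.01$ gives $f_2\leq0.88$.

It remains to see that $T_i\leq\bar t_i$.
We have
$$
\cos\psi_{SL}=\frac{1-\gamma(1-r)/r}{\sqrt2},\qquad\cos\psi_{LS}=\frac{1+\gamma(1-r)}{P_L},\qquad\cos\psi_{LL}=\frac1{P_L}.
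$$
Hence $\psi_{SL}\geq0.837$ in the first four columns, and $\psi_{SL}\geq0.809$ in the last one.
The angles $\psi_{LS}$ and $\psi_{LL}$ increase with $r$ and $\gamma$, which gives their row.
The claim follows, after cutting the first column at $0.42$ for $T_5$.

\paragraph{Critical discs.}
We show that $n\leq G_1(|X|)$ for $LLSSS$, where $|X|=\frac\pi3-\alpha+\varphi$.
The function $\Phi=G_1(|X|)+e_2+e_1$ increases with $r$.
At $r=0.4378$, $G_1(|X|)=0.021715\ldots$, so $\Phi>0.0001$.
This settles $r\geq0.4378$.
For smaller $r$, it suffices that $\Phi+\eta/3\geq0$.
On $[r_4,0.4378]$, the derivative of $|X|$ is at most $2.461$, so $\Phi'\leq0.69<2.16/3$.
On $[0.41,r_4]$, one has $\Phi\geq\Phi(0.41)>-0.014$ and $\eta/3>0.015$.

It follows that $n/|X|\leq m$.
For this, use $n\leq G_1(|X|)$ on $[0.41,0.43]$ and on $[0.43,0.4378]$, and $n\leq N_2$ beyond.

\paragraph{Proof of Lemma~\ref{lem:pay}.}
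A critical disc takes at most $\min(m\tau,N_2)$ from a rim of opening $\tau$.
For $LSLSS$, one has $n\leq2n_1$ and $n/|X|\leq m'$.
The other words with $X<0$, except $L^4$, have $|X|\geq0.578$, and also $n/|X|\leq m'\leq m$.
A non-critical disc thus takes at most $\min(m'\tau,N_3)$ from an $LS$ rim, and at most $\min(m'\tau,N_2)$ from an $SS$ rim.
On an $SS$ rim with $\tau\leq\frac\pi6$ it takes at most $2n_1$, since only $LLSS$ needs more and it has $|X|\geq1.1$.

The $LL$ rims can afford all these words, because $G_3(T_3)\geq\max(3n_2,mT_3)$.
They can also afford $L^4$.
Indeed, for $r_4\leq r\leq0.4378$, one has $\alpha+|X|\leq1.669<2\psi_{SL}$, so $|X|\leq\bar t_3$.
For larger $r$, one has $\bar t_3\geq0.135$ and $G_3(0.135)\geq0.476\cdot0.135-0.557\cdot0.135^2>4n_2$.

The remaining claims compare a concave function with a piecewise linear one.
It is thus enough to check them at the breakpoints, which is done in Table~\ref{tab:checks}.
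For the first item, row (a) and \eqref{eq:ratio} treat a large apex, since $K_5-C_5T_5\geq2g$, and rows (b)--(d) treat a small apex.
For the second item, row (e) treats a large apex and rows (f)--(h) a small one.
These rows, with the paragraph on critical discs, also show that the $LS$ and $SS$ rims can afford the rule.

For the third item, \eqref{eq:ratio} gives $t\leq c^+\tau$, and $t\geq c^-\tau$ if $\tau\leq0.31$.
Put
$$
\mu=\rho_3(1+c^+),\qquad\tau_b=\min(0.31,\,2N_3/\mu),\qquad J(\tau)=G_4(c^-\tau)+G_1(\tau)-N_2.
$$
We need twice the payment to be at least $\min(\mu\tau,2N_3)$.
For $\tau\leq\tau_b$, twice the payment is at least each of the three concave functions
$$
J(\tau),\qquad G_4(c^-\tau),\qquad G_4(c^-\tau)+G_1(\tau)-m\tau.
$$
Let $\tau_a=t_0$ in the first two columns and $\tau_a=N_2/m$ in the next two.
On $[0,\tau_a]$, use the second function in the former case and the third one in the latter.
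Row (i) gives its value $J_a\leq J(\tau_a)$ at $\tau_a$.
On $[\tau_a,\tau_b]$ use $J$, with rows (i) and (j).
Beyond $\tau_b$, twice the payment is at least $J(\tau_b)$.
\hfill$\square$

\begin{table}[hbt]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{cl|cccc}
(a)&$G_5(T_5)\geq N_3$&$291\geq270$&$376\geq351$&$394\geq337$&$409\geq314$\\
(b)&$G_2(T_2)\geq M_2$&$454\geq440$&$576\geq568$&$580\geq545$&$627\geq509$\\
(c)&$G_2(\tau)\geq N_2+\sigma\rho_0\tau$ at $\tau=N_2/m$&$206\geq205$&$283\geq280$&$361\geq296$&$469\geq318$\\
(d)&$G_2(\tau)\geq m'\tau+N'/2$ at $\tau=N'/(2\sigma\rho')$&$356\geq325$&$341\geq295$&$285\geq230$&$208\geq180$\\
(e)&$G_4(T_4)\geq\max(N_4,\rho'T_4)$&$524\geq370$&$569\geq486$&$606\geq465$&$637\geq433$\\
(f)&$G_1(\tau)\geq2n_1+\rho_0\tau$ at $\tau=2n_1/m'$&$196\geq195.5$&$272\geq271.2$&$351\geq303$&$429\geq336$\\
(g)&$G_1(\pi/6)\geq M_1$&$450\geq360$&$495\geq487$&$542\geq510$&$591\geq534$\\
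(h)&$G_1(t_0)\geq N_2$&$198\geq170$&$218\geq217$&$239\geq208$&$260\geq195$\\
(i)&$J_a\geq\mu\tau_a$&$222\geq144$&$248\geq233$&$375\geq337$&$595\geq590$\\
(j)&$J(\tau_b)\geq2N_3$&$669\geq540$&$714\geq702$&$811\geq673$&$637\geq628$
\end{tabular}
\caption{The checks for the first four columns of Table~\ref{tab}, in units of $10^{-4}$.
Here $M_2$ is the largest of $N_2+N_3$, $(m'+\sigma\rho_0)T_2$, $N_2+\sigma\rho_0T_2$ and $m'T_2+N'/2$, and $M_1$ is the largest of $2N_2$, $2n_1+\rho_0\frac\pi6$ and $N_2+\rho_0(\frac\pi6-t_0)$.}
\label{tab:checks}
\end{table}

\end{document}
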